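\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Remark}[Def]{Remark}
\newtheorem{Assumption}[Def]{Assumption}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\T}{\mathscr{T}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\Jvary}{\mathfrak{J}^{\mathrm{vary}}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\spc}{\mathrm{sc}}
\renewcommand{\u}{\mathfrak{u}}
\renewcommand{\v}{\mathfrak{v}}
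\newcommand{\w}{\mathfrak{w}}
\newcommand{\y}{\mathfrak{y}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\supp}{supp}

\title[A Splitting Formula for Linear Bosonic Fields]{A Splitting Formula for the Linear Bosonic \\ Quantum Fields of Causal Variational Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given that the linearized fields of a causal variational principle generate a bosonic field algebra which satisfies causality and the time slice property and carries distinguished quasi-free states. The antisymmetry of the commutator, its representation as a surface layer integral and the time slice property are all read off from one formula. For these results, spacetime need not be asymptotically partitioned.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
{\em Causal variational principles} provide the analytic framework for causal fermion systems (see the textbook~\cite{intro}). Their linearized field equations~$\Delta \v = \w$ are nonlocal, but can be solved by energy methods~\cite{linhyp}. On this basis, Dappiaggi, Finster and Oppio~\cite{dfo} proved that the linearized fields give rise to a linear bosonic quantum field theory. Namely, the difference~$G=S^\wedge-S^\vee$ of the retarded and advanced Green's operators defines canonical commutation relations. Fields commute if their supports are strongly causally disconnected. Every field can be localized in a given time strip (the {\em time slice property}, \cite[Theorem~3.32]{dfo}). Finally, surface layer integrals single out quasi-free states. Our purpose is to give a simpler proof of these results.

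The argument in~\cite{dfo} has several stages. The Green's operators are first shown to be mutually adjoint, by a limiting procedure which requires that spacetime be {\em asymptotically partitioned}. One lemma then describes their kernels, and another controls the error~$E$ in the equation~$\Delta S^\wedge \v = -\v+E$. After the time slice property has been derived from these facts, a separate computation based on a conservation law relates~$G$ to the surface layer symplectic form~$\sigma^t$. We replace all these stages by the {\em splitting formula}
\beq \label{intro}
\sigma^t(\phi, \psi) = \la \Delta \phi_-, \psi \ra \:,
\eeq
valid for solutions~$\phi, \psi$ and {\em any} decomposition~$\phi = \phi_+ + \phi_-$ into a retarded and an advanced part. The solution~$\phi = G\u$ has two obvious splittings. One is~$S^\wedge \u - S^\vee \u$, for which the right side of~\eqref{intro} is~$\la \u, \psi\ra$. The other is given by a cutoff in time, for which it is~$\la \u', \psi\ra$ with~$\u'$ supported in a time strip. The left side is antisymmetric and does not involve the splitting. This is the proof of our main result, Theorem~\ref{thmmain}. It uses neither adjointness nor the asymptotic partition. The states are then obtained by taking the positive part of one operator, with no complex structure and no invertibility assumption.

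For hyperbolic differential operators, identities like~\eqref{intro} are classical (see~\cite[Lemma~3.2.1]{wald} and~\cite{forger, khavkine}), and so is the use of a cutoff in time (see for example~\cite{chilian}). Our jet~$\u'$ is, up to a sign, the one used in~\cite{dfo}, and the relation between~$G$ and~$\sigma^t$ goes back to~\cite[Proposition~5.10]{linhyp}. Taking a positive part is the idea behind the Sorkin-Johnston state~\cite{aas, fv}. Our contribution is to prove~\eqref{intro} directly in the nonlocal setting, where test jets are neither dense nor stable under multiplication by functions, and to observe that it makes the above stages unnecessary. In order not to rely on any result of~\cite{dfo}, we also construct the Green's operators. Here we follow~\cite{linhyp, dfo} in condensed form and fill in one approximation argument. A different construction, which avoids the shielding conditions, was found in~\cite{kraus}; we keep the operators of~\cite{dfo} because they enter the statements to be proved.

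Our hypotheses are those of~\cite{dfo} or weaker. Two points which are implicit there are made explicit: the meaning of compact range for spatially compact jets (Assumption~\ref{assrange}), and the requirement that the two-point function be defined on equivalence classes (Proposition~\ref{prpstate}).

Section~\ref{secprelim} fixes the setting. The classical theory is treated in Section~\ref{secclassical}; a reader who takes the Green's operators for granted needs only Sections~\ref{secgreenformula} and~\ref{secsplit}. In Section~\ref{secalgebra} we turn to the algebra and its states. Statements of~\cite{dfo} are numbered as in the arXiv version.

\section{Preliminaries} \label{secprelim}
\subsection{The Linearized Field Operator}
Let~$\F$ be a smooth manifold, and let~$\L : \F \times \F \to \R^+_0$ be symmetric and lower semi-continuous. In the causal variational principle one minimizes~$\iint \L\, d\rho\, d\rho$ at fixed total volume. We fix a locally finite critical measure~$\rho$ with Lagrange parameter~$\s>0$ and call~$M:=\supp \rho$ {\em spacetime}.

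A {\em jet}~$\u=(a,u)$ consists of a real function and a vector field along~$M$. It acts on functions by~$\nabla_\u = a + D_u$. An index~$1$ or~$2$ specifies the argument of~$\L$ being differentiated. Derivatives are taken in fixed charts and do not act on jets, so that they commute. A Riemannian metric on~$\F$ gives a pointwise scalar product~$\la .,. \ra_x$ on jets, and we set~$\la \u, \v \ra := \int_M \la \u, \v \ra_x\, d\rho(x)$. A subscript zero, as in~$L^2_0(M)$, indicates compact support.

We fix a vector space~$\Jvary$ of smooth jets inside a surface layer regular space of test jets (see~\cite[Definition~2.2]{dfo}). For~$\u=(a,u)$ and~$\v=(b,v)$ in~$\Jvary$, the linear operator~$\Delta : \Jvary \to L^2_\loc(M)$ and the second variation~$\Delta_2$ satisfy
\begin{align}
\la \u, \Delta \v \ra_x &= \int_M \nabla_{1,\u} \big( \nabla_{1,\v} + \nabla_{2,\v} \big) \L(x,y)\: d\rho(y) - \s\, a(x)\, b(x) \label{Delta} \\
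\Delta_2[\v,\v](x) &= \int_M \big( \nabla_{1,\v} + \nabla_{2,\v} \big)^2 \L(x,y)\: d\rho(y) - \s\, b(x)^2 \:. \label{Delta2}
\end{align}
By surface layer regularity, both integrands are in~$L^1(d\rho(y))$, with norms locally bounded in~$x$.

\subsection{Foliations and Surface Layer Integrals}
A {\em foliation} is a smooth family of functions~$\eta_t : M \to [0,1]$, $t \in \R$, with~$\theta_t := \partial_t \eta_t \geq 0$, such that the {\em time strips}~$L_s^t := \bigcup_{r \in [s,t]} \supp \theta_r$ cover~$M$. Thus~$\eta_t$ is a smoothed indicator function of the past, and
\beq \label{instrip}
\eta_s(x) < \eta_t(x) \qquad \Longrightarrow \qquad x \in L_s^t \:.
\eeq
A set is {\em properly contained} in~$L_s^t$ if~$\eta_s=0$ and~$\eta_t=1$ on it. When one strip is contained in another, the parameter intervals are understood to be nested as well. For a strip~$L=L_s^t$, we let~$L^2(L)$ be the Hilbert space of jets which are square integrable for the measure~$(\eta_t-\eta_s)\, d\rho$, with scalar product~$\la .,. \ra_L$ and norm~$\|.\|_L$. Its elements are set to zero where~$\eta_s=\eta_t$.

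The {\em surface layer inner product} and the {\em symplectic form} are
\begin{align*}
(\u,\v)^t &= \iint \eta_t(x) \big(1-\eta_t(y)\big) \big( \nabla_{1,\u} \nabla_{1,\v} - \nabla_{2,\u} \nabla_{2,\v} \big) \L(x,y)\: d\rho(x)\, d\rho(y) \\
\sigma^t(\u,\v) &= \iint \eta_t(x) \big(1-\eta_t(y)\big) \big( \nabla_{1,\u} \nabla_{2,\v} - \nabla_{1,\v} \nabla_{2,\u} \big) \L(x,y)\: d\rho(x)\, d\rho(y) \:.
\end{align*}
All foliations are taken from a fixed non-empty family whose members satisfy the {\em hyperbolicity conditions}: for~$t$ in any compact interval there is a uniform constant~$C$ with
\beq \label{hyp}
\int_M \Big( \|\v\|_x^2 + \big| \Delta_2[\v,\v] \big| \Big)\, \theta_t\: d\rho \leq C\, (\v,\v)^t \qquad \text{for all } \v \in \Jvary_0 \:.
\eeq
In~\cite{dfo}, foliations also have a separation property, which we shall not use.

\subsection{Support Properties}
A jet is {\em spatially compact} (subscript~``sc'') if its restriction to every time strip of every foliation has compact support. Given a foliation, we call a jet~$\phi$ {\em retarded} if~$\eta_s \phi=0$ for some~$s$, and {\em advanced} if~$(1-\eta_t) \phi=0$ for some~$t$. Let~$\phi$ be spatially compact. By~\eqref{instrip}, if~$\phi$ is retarded then each~$\eta_t \phi$ has compact support, and if~$\phi$ is advanced then each~$(1-\eta_t)\phi$ has compact support. If it is both, then~$\phi$ itself has compact support.

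\begin{Assumption} {\bf (compact range)} \label{assrange}
\begin{itemize}[leftmargin=3em]
\item[{\rm (R1)}] For every compact~$K \subset M$ there is a compact~$K' \subset M$ such that~$\L(x,y)$ and its jet derivatives vanish for~$x \in K$ and~$y \in M \setminus K'$.
\item[{\rm (R2)}] The operator~$\Delta$ maps~$\Jvary_\spc$ to spatially compact jets, and on this space it preserves the properties of being retarded and advanced. The integral~$\sigma^t$ converges absolutely on~$\Jvary_\spc \times \Jvary_\spc$.
\end{itemize}
\end{Assumption} \noindent
In~\cite{dfo}, the properties~(R2) are treated as part of what compact range means: the first is used in and before Lemma~3.31, the second before Proposition~4.5. See also Remark~\ref{remrange} below.

\section{The Classical Dynamics} \label{secclassical}
\subsection{Green's Formula on Either Side of a Surface Layer} \label{secgreenformula}
For~$\phi, \psi \in \Jvary$ we set~$j(x) := \la \phi, \Delta \psi \ra_x - \la \Delta \phi, \psi \ra_x$.

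\begin{Lemma} {\bf (Green's formula)} \label{lemmagreen}
If~$\phi$ has compact support, then~$\la \phi, \Delta \psi \ra = \la \Delta \phi, \psi \ra$. If~$\phi, \psi \in \Jvary_\spc$, then
\beq \label{half}
\sigma^t(\phi,\psi) = \begin{cases} \displaystyle \int_M \eta_t\, j\: d\rho & \text{if~$\phi$ is retarded} \\[1em]
\displaystyle -\int_M (1-\eta_t)\, j\: d\rho & \text{if~$\phi$ is advanced} \:. \end{cases}
\eeq
\end{Lemma}
\begin{proof}
The kernel~$k := (\nabla_{1,\phi} \nabla_{2,\psi} - \nabla_{1,\psi} \nabla_{2,\phi}) \L$ is antisymmetric in~$x$ and~$y$, and~\eqref{Delta} gives~$j(x) = \int k(x,y)\, d\rho(y)$. Moreover, $k(x,y)=0$ if~$\phi$ vanishes at both~$x$ and~$y$. Hence, if~$\chi$ is a bounded continuous function and~$\chi \phi$ has compact support, then~$\chi(x) \chi(y)\, k(x,y)$ has compact support by~(R1), and antisymmetry yields
\[ \iint \chi(x)\, \chi(y)\, k(x,y)\: d\rho(x)\, d\rho(y) = 0 \:. \]
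The choice~$\chi=1$ gives the first claim. Adding this identity to the definition of~$\sigma^t$, with~$\chi=\eta_t$ or with~$\chi=1-\eta_t$, gives the two cases of~\eqref{half}.
\end{proof}

\subsection{Construction of the Green's Operators} \label{secgreenop}
Fix a foliation. We set
\begin{align*}
\overline{\J}^t &:= \big\{ \u \in \Jvary_0 \:\big|\: (1-\eta_t)\, \u = 0 = (1-\eta_t)\, \Delta \u \big\} \\
R(L) &:= \text{closure of } \Delta \overline{\J}^t \text{ in } L^2(L) \qquad \text{for } L=L_s^t \:.
\end{align*}
The following condition is~\cite[Definition~3.13]{dfo}. As there, we assume it, together with its time reverse, for all foliations.

\begin{Def} \label{defshield}
Spacetime is {\bf shielded in the future} if every strip~$L=L_s^t$ is properly contained in a strip~$L_1=L_{s_1}^{t_1}$ with the following property. Let~$L_2=L_{s_2}^{t_2}$ properly contain~$L_1$, and let~$f_i \in R(L_i)$. If~$f_2 + (1-\eta_{s_1}) f_1$ is orthogonal to~$\Delta \overline{\J}^{t_1}$ in~$L^2(L_{s_2}^{t_1})$, then it vanishes in~$L^2(L_{s_2}^t)$.
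\end{Def} \noindent
In particular, the open sets~$\{\eta_{-n}<\eta_n\} \subset L_{-n}^n$ exhaust~$M$. Thus every compact set lies in a strip, and is therefore properly contained in one.

\begin{Lemma} {\bf (energy estimate)} \label{lemmaenergy}
For every strip~$L=L_s^t$ there is~$\Gamma>0$ such that~$\|\v\|_L \leq \Gamma\, \|\Delta \v\|_L$ for all~$\v \in \overline{\J}^t$.
\end{Lemma}
\begin{proof}
Set~$E(r):=(\v,\v)^r$. Its kernel
\[ \big( \nabla_{1,\v}^2 - \nabla_{2,\v}^2 \big) \L = 2\, \nabla_{1,\v} \big( \nabla_{1,\v} + \nabla_{2,\v} \big) \L - \big( \nabla_{1,\v} + \nabla_{2,\v} \big)^2 \L \]
is antisymmetric and compactly supported. So~$E(r)=0$ for large~$r$, and as in Lemma~\ref{lemmagreen} the factor~$1-\eta_r(y)$ may be left out. By~\eqref{Delta} and~\eqref{Delta2},
\[ E(r) = \int_M \eta_r\, \Big( 2 \la \v, \Delta \v \ra_x - \Delta_2[\v,\v] + \s\, b^2 \Big)\, d\rho \:. \]
Differentiating and using~\eqref{hyp}, we obtain on every compact interval
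\[ |E'(r)| \leq c\, E(r) + \int_M \|\Delta \v\|_x^2\; \theta_r\: d\rho \qquad \text{with} \quad c=(1+\s)\, C \:. \]
The last term vanishes for~$r \geq t$, so that Gr\"onwall's lemma gives~$E(t)=0$. Applying it again on~$[s,t]$ gives~$E(r) \leq e^{c(t-s)} \|\Delta \v\|_L^2$. Finally, $\|\v\|_L^2 \leq C \int_s^t E(r)\, dr$ by~\eqref{hyp}.
\end{proof}
In~\cite{dfo}, the jets~$\v \in \overline{\J}^t$ are also required to satisfy~$(\u,\v)^t=0=\sigma^t(\u,\v)$ for all~$\u \in \Jvary_0$. This is automatic: the first equation follows from~$E(t)=0$ and the Cauchy-Schwarz inequality, the second from~\eqref{half}. Our spaces therefore agree with those in~\cite{dfo}.

Let~$\w \in L^2_0(M)$. By Lemma~\ref{lemmaenergy}, the functional~$\Delta \u \mapsto \la \w, \u \ra_L$ on~$\Delta \overline{\J}^t \subset L^2(L)$ is well-defined and bounded. Hence there is a unique~$\v_L \in R(L)$, linear in~$\w$, with
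\beq \label{strip}
\la \v_L, \Delta \u \ra_L = \la \w, \u \ra_L \qquad \text{for all } \u \in \overline{\J}^t \:.
\eeq

\begin{Prp} {\bf (retarded Green's operator)} \label{prpgreen}
As~$s \to -\infty$ and~$t \to \infty$, the jets~$-\v_L$ converge in~$L^2_\loc(M)$. Their limit~$S^\wedge \w$ has the following properties:
\begin{itemize}[leftmargin=2.5em]
\item[{\rm (i)}] $\la S^\wedge \w, \Delta \u \ra = -\la \w, \u \ra$ for all~$\u \in \Jvary_0$.
\item[{\rm (ii)}] It is retarded.
\item[{\rm (iii)}] For every strip~$L$, it lies in the closure of~$\Delta \Jvary_0$ in~$L^2(L)$.
\end{itemize}
\end{Prp}
\begin{proof}
Let~$L$ be any strip properly containing~$\supp \w$, and take~$L_1, L_2$ as in Definition~\ref{defshield}. Let~$\u \in \overline{\J}^{t_1}$. Since~$\eta_{t_1}=\eta_{t_2}=1$ wherever~$\Delta \u \neq 0$, and~$\eta_{s_2}=0$ wherever~$\v_{L_1} \neq 0$, equation~\eqref{strip} gives
\[ \big\la \v_{L_2} - (1-\eta_{s_1})\, \v_{L_1}, \Delta \u \big\ra_{L_{s_2}^{t_1}} = \la \v_{L_2}, \Delta \u \ra_{L_2} - \la \v_{L_1}, \Delta \u \ra_{L_1} = \la \w, \u \ra - \la \w, \u \ra = 0 \:. \]
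By shielding, $\v_{L_2} = (1-\eta_{s_1})\, \v_{L_1}$ almost everywhere on~$\{\eta_{s_2}<\eta_t\}$. The right side does not depend on~$L_2$, and~$L$ can be arbitrarily large. Thus~$\v_{L_2}$ is eventually independent of~$L_2$ on every compact set, and
\beq \label{Sform}
S^\wedge \w = -(1-\eta_{s_1})\, \v_{L_1} \qquad \text{almost everywhere on } \{\eta_t>0\} \:.
\eeq
Passing to the limit in~\eqref{strip} gives~(i). Since~$\eta_{s_1}=0$ on~$L$, \eqref{Sform} gives~(iii). For~(ii), choose~$r \leq t$ with~$\eta_r=0$ on~$L_1$. Where~$\eta_r>0$, we have~$\eta_t>0$ and~$\v_{L_1}=0$. Hence~$\eta_r\, S^\wedge \w=0$.
\end{proof}
Time reversal gives the operator~$S^\vee$, which satisfies~(i) and~(iii) and maps to advanced jets. We set~$G := S^\wedge - S^\vee$.

\subsection{Independence of the Foliation and Causality}
We assume the following condition, \cite[Definition~3.17]{dfo}, together with its time reverse.

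\begin{Def} \label{defcomplete}
Let~$\mathcal{C}$ be the space of all limits~$\lim \Delta \u_n$ in~$L^2_\loc(M)$, where~$\u_n \in \Jvary_0$ is a Cauchy sequence in~$L^2_\loc(M)$. The {\bf completeness condition} holds if the only~$f \in \mathcal{C}$ which satisfies~$\la f, \Delta \u \ra=0$ for all~$\u \in \Jvary_0$ and vanishes on a set of the form~$\{\eta_t=1\} \cap \{\eta'_{t'}=1\}$, for two foliations~$\eta, \eta'$, is~$f=0$.
\end{Def}

\begin{Prp} \label{prpindep}
The operators~$S^\wedge$ and~$S^\vee$ do not depend on the foliation.
\end{Prp}
\begin{proof}
It suffices to show that they map into~$\mathcal{C}$. Indeed, by Proposition~\ref{prpgreen}~(i) and~(ii), completeness then applies to the difference of the solutions for two foliations. (That they map into~$\mathcal{C}$ is stated without details in~\cite[Section~3.4]{dfo}.) By time reversal, we only need to consider~$f=S^\vee \w$.

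Choose~$L=L_s^t$ with~$(1-\eta_t) f=0$, and~$L_1$ as in Definition~\ref{defshield}. Fix~$s_2 \leq s_1$ with~$\eta_{s_2}=0$ on~$L_1$. Set~$L':=L_{s_2}^{t_1}$, and let~$\Pi$ be the orthogonal projection of~$L^2(L')$ onto~$R(L')$. Given~$\u \in \Jvary_0$, take~$t_2$ so large that~$\u \in \overline{\J}^{t_2}$ and that~$L_2$ properly contains~$L_1$. The norms of~$L'$ and~$L_2$ agree on~$\Delta \overline{\J}^{t_1}$, so that~$R(L') \subset R(L_2)$. Shielding, with~$f_2=\Delta \u - \Pi \Delta \u$ and~$f_1=0$, thus shows that~$(1-\Pi) \Delta \u$ vanishes in~$L^2(L_{s_2}^t)$. By Proposition~\ref{prpgreen}~(iii), so does~$(1-\Pi) f$. Since~$f=0$ where~$\eta_t<1$, it follows that
\[ \|(1-\Pi) f\|_{L'}^2 = \la (1-\Pi) f, f \ra_{L'} = 0 \:. \]
Thus~$f \in R(L_{-n}^{t_1})$ for all large~$n$. Choose~$\u_n \in \overline{\J}^{t_1}$ with~$\|\Delta \u_n - f\|_{L_{-n}^{t_1}}<1/n$. By Lemma~\ref{lemmaenergy}, $(\u_n)$ is a Cauchy sequence in every~$L^2(L_r^{t_1})$. As~$\u_n$, $\Delta \u_n$ and~$f$ vanish where~$\eta_{t_1}<1$, both~$(\u_n)$ and~$(\Delta \u_n)$ converge in~$L^2_\loc(M)$, the latter to~$f$.
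\end{proof}

The next hypothesis, \cite[Assumption~3.16]{dfo}, is needed only for causality.
\begin{Assumption} \label{assK}
For every compact~$K \subset M$ there is a compact~$\K(K) \supset K$ such that for all foliations, all~$t$ and all~$\w \in L^2_0(M)$ supported in~$K$,
\[ \eta_t|_{\K(K)}=0 \;\Rightarrow\; \eta_t\, S^\wedge \w=0 \qquad \text{and} \qquad \eta_t|_{\K(K)}=1 \;\Rightarrow\; (1-\eta_t)\, S^\vee \w=0 \:. \]
\end{Assumption} \noindent
If two compact sets~$B$ and~$K$ are {\em strongly causally disconnected} (written~$B \perp K$), then by definition some~$\eta_t$ equals one on~$\K(B)$ and zero on~$\K(K)$, and some~$\eta'_{t'}$ does the opposite. If~$\w$ is supported in~$K$, the first function shows that~$S^\wedge \w=0$ on~$B$, the second that~$S^\vee \w=0$ on~$B$. Therefore, as in~\cite{dfo},
\beq \label{causal}
\la \u, G \w \ra = 0 \qquad \text{for } \u, \w \in L^2_0(M) \text{ with } \supp \u \perp \supp \w \:.
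\eeq

\subsection{The Splitting Formula and the Time Slice Property} \label{secsplit}
A {\em splitting} of a jet~$\phi$ is a decomposition~$\phi=\phi_+ + \phi_-$ with~$\phi_\pm \in \Jvary_\spc$, where~$\phi_+$ is retarded and~$\phi_-$ is advanced.

\begin{Lemma} {\bf (splitting formula)} \label{lemmasplit}
Let~$\phi, \psi \in \Jvary_\spc$ with~$\Delta \phi = \Delta \psi=0$. For every splitting of~$\phi$ and every~$t$, the jet~$\Delta \phi_-$ has compact support and
\[ \sigma^t(\phi,\psi) = \la \Delta \phi_-, \psi \ra \:. \]
\end{Lemma}
\begin{proof}
By~(R2), the jet~$\Delta \phi_- = -\Delta \phi_+$ is spatially compact, advanced and retarded. It thus has compact support. Formula~\eqref{half} gives
\[ \sigma^t(\phi_+, \psi) = \int_M \eta_t\, \la \Delta \phi_-, \psi \ra_x\: d\rho\:, \qquad \sigma^t(\phi_-, \psi) = \int_M (1-\eta_t)\, \la \Delta \phi_-, \psi \ra_x\: d\rho \:. \]
Add these two equations.
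\end{proof}

The fields are labeled by the space
\[ \D := \big\{ \u \in L^2_0(M) \:\big|\: S^\wedge \u, S^\vee \u \in \Jvary_\spc \big\} \:, \]
which is denoted by~$(\Jvary_0)^*$ in~\cite{dfo}. On it we consider the form~$G(\u,\v):=\la \u, G\v \ra$, and we set
\[ N := \{ \u \in \D \:|\: G(\u,.)=0 \} \qquad \text{and} \qquad \mathcal{E}(M):=\D/N \:. \]
The conditions of~\cite[Section~3.7]{dfo} read
\[ \text{(a)}\;\; \Jvary \cap (\Jvary_0)^\perp = \{0\} \:, \qquad \text{(b)}\;\; \Delta \Jvary \subset \Jvary \:, \qquad \text{(c)}\;\; \Jvary_0 \subset \D \:. \]
A {\em cutoff operator} in~$L_0=L_{s_0}^{t_0}$ is a linear map~$\check{\pi} : \Jvary_\spc \to \Jvary_\spc$ satisfying~$\eta_{s_0} (1-\check{\pi}) = 0 = (1-\eta_{t_0})\, \check{\pi}$. The strip~$L_0$ is {\em $\Delta$-contained} in the strip~$L_1=L_{s_1}^{t_1}$ of the same foliation if for all~$\phi \in \Jvary$,
\beq \label{contained}
\eta_{s_0} \phi=0 \;\Rightarrow\; \eta_{s_1} \Delta \phi=0 \qquad \text{and} \qquad (1-\eta_{t_0}) \phi=0 \;\Rightarrow\; (1-\eta_{t_1}) \Delta \phi=0 \:.
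\eeq

\begin{Thm} {\bf (symplectic form and time slice property)} \label{thmmain}
Assume~{\rm (a)} and~{\rm (b)}.
\begin{itemize}[leftmargin=2.5em]
\item[{\rm (i)}] For all~$\u, \v \in \D$, in every foliation and at every time,
\[ G(\u,\v) = \sigma^t(G\u, G\v) \:. \]
In particular, $G$ is antisymmetric and induces a non-degenerate symplectic form on~$\mathcal{E}(M)$.
\item[{\rm (ii)}] Assume also~{\rm (c)}. If~$L_0$ admits a cutoff operator and is $\Delta$-contained in~$L_1$, then every class in~$\mathcal{E}(M)$ has a representative whose support is properly contained in~$L_1$.
\end{itemize}
\end{Thm}
\begin{proof}
Let~$\u, \v \in \D$. Lemma~\ref{lemmagreen} and Proposition~\ref{prpgreen}~(i) give
\beq \label{weak}
\la \Delta S^\wedge \u, \z \ra = -\la \u, \z \ra = \la \Delta S^\vee \u, \z \ra \qquad \text{for all } \z \in \Jvary_0 \:.
\eeq
Hence~$\Delta G \u=0$ by~(a) and~(b), and likewise~$\Delta G \v=0$. We apply Lemma~\ref{lemmasplit} to~$\phi=G\u$ and~$\psi=G\v$ with two different splittings.

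(i) Take~$\phi_+=S^\wedge \u$ and~$\phi_-=-S^\vee \u$. By~\eqref{weak}, the compactly supported jets~$\Delta \phi_-$ and~$\u$ have the same scalar product with every jet in~$\Jvary_0$. By Proposition~\ref{prpgreen}~(iii), on any compact set~$G\v$ is an $L^2$-limit of jets in~$\Delta \Jvary_0$, which lie in~$\Jvary_0$ by~(b) and~(R1). Therefore,
\[ \sigma^t(G\u, G\v) = \la \Delta \phi_-, G\v \ra = \la \u, G\v \ra \:. \]

(ii) Take~$\phi_+=(1-\check{\pi})\, G\u$ and~$\phi_-=\check{\pi}\, G\u$, and set~$\u':=\Delta \phi_- = -\Delta \phi_+$. Then~$\u' \in \Jvary_0 \subset \D$. By~\eqref{contained}, $\u'$ vanishes outside the closed set~$\{\eta_{s_1}=0\} \cap \{\eta_{t_1}=1\}$, so that its support is properly contained in~$L_1$. Moreover, for all~$\v \in \D$,
\[ G(\u',\v) = \la \Delta \phi_-, G\v \ra = \sigma^t(G\u, G\v) = G(\u,\v) \:. \]
Thus~$\u'-\u \in N$.
\end{proof}
In~\cite{dfo}, the space~$\mathcal{E}(M)$ is formed in two steps, dividing first by~$\D \cap (\Jvary_0)^\perp$. The result is the same, because the approximation of~$G\v$ in the proof of~(i) shows that this subspace lies in~$N$.

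The following two remarks are not needed for the theorem. They show that no generality has been lost compared to~\cite{dfo}.

\begin{Remark} \label{rempart} {\em
In~\cite{dfo}, antisymmetry is obtained without~(a) and~(b), assuming instead that spacetime is asymptotically partitioned. This gives for every~$\psi \in \Jvary_\spc$ jets~$P_n \psi \in \Jvary_0$ which vanish where~$\psi$ does and agree with~$\psi$ on any given compact set for large~$n$. This variant also follows from Lemma~\ref{lemmagreen}. Let~$\phi=S^\wedge \u$ and~$\psi=S^\vee \v$ with~$\u, \v \in \D$. Both expressions in~\eqref{half} are then valid (for the second, exchange~$\phi$ and~$\psi$), so that~$\la \phi, \Delta \psi \ra = \la \Delta \phi, \psi \ra$. The jet~$\Delta \phi+\u$ is retarded and~$\psi$ is advanced, so that their supports have compact intersection. Hence, by~\eqref{weak},
\[ \la \Delta \phi+\u, \psi \ra = \la \Delta \phi+\u, P_n \psi \ra = 0 \qquad \text{for large } n \:. \]
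Likewise, $\la \phi, \Delta \psi + \v \ra=0$. Thus~$\la \u, S^\vee \v \ra = \la S^\wedge \u, \v \ra$, which implies antisymmetry. The inclusion~$\D \cap (\Jvary_0)^\perp \subset N$ follows by approximating~$G\v$ with~$P_n G\v$.
} \end{Remark}

\begin{Remark} \label{remrange} {\em
Theorem~\ref{thmmain}~(ii) remains true if of~(R2) one keeps only the inclusion~$\Delta \Jvary_\spc \subset \Jvary_\spc$, which is displayed in~\cite{dfo} as part of~(b). Indeed, we still have~$\u' \in \Jvary_0$. As in~\cite{dfo}, consider~$\y:=\check{\pi} S^\wedge \u + (1-\check{\pi}) S^\vee \u \in \Jvary_0$. The jet~$\u - \u' + \Delta \y = \u + \Delta S^\vee \u$ has compact support and is orthogonal to~$\Jvary_0$, hence to every~$G\v$. Since~$\la \Delta \y, G\v \ra=0$, it follows that~$\u-\u' \in N$.
} \end{Remark}

\section{The Algebra of Fields} \label{secalgebra}
\subsection{Causality and the Time Slice Property}
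We assume~(a) and~(b); for the definition of the algebra and for causality, the hypothesis of Remark~\ref{rempart} may be used instead. The {\em algebra of fields}~$\mathcal{A}(M)$ is the complex unital $*$-algebra with generators~$\Phi(\u)=\Phi(\u)^*$, which depend $\R$-linearly on the class~$[\u] \in \mathcal{E}(M)$, subject to the relations
\beq \label{ccr}
\big[ \Phi(\u), \Phi(\v) \big] = i\, G(\u,\v) \:.
\eeq
Let~$\mathcal{A}(L_1)$ be constructed in the same way from the space~$\D(L_1)$ of jets in~$\D$ whose support is properly contained in~$L_1$.

\begin{Prp} {\bf (causality and time slice property)} \label{prpalgebra}
Under Assumption~\ref{assK}, the fields~$\Phi(\u)$ and~$\Phi(\v)$ commute whenever~$\supp \u \perp \supp \v$. Under the hypotheses of Theorem~\ref{thmmain}~{\rm (ii)}, the inclusion~$\D(L_1) \subset \D$ induces a $*$-isomorphism~$\mathcal{A}(L_1) \simeq \mathcal{A}(M)$.
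\end{Prp}
\begin{proof}
The first claim follows from~\eqref{causal} and~\eqref{ccr}. By Theorem~\ref{thmmain}~(ii), the map~$\D(L_1) \to \mathcal{E}(M)$ is onto. Consequently, its kernel is precisely the null space of~$G$ restricted to~$\D(L_1)$. The two algebras are thus built from isomorphic symplectic spaces.
\end{proof}

\subsection{Distinguished Quasi-Free States}
A {\em state} is a linear functional~$\omega$ on~$\mathcal{A}(M)$ with~$\omega(1)=1$ and~$\omega(a^*a) \geq 0$. It is {\em quasi-free} if its odd $n$-point functions vanish, and the even ones are sums over pairings of products of two-point functions (Wick's rule).

Fix a foliation and a time~$t$. As in~\cite[Section~4.3]{dfo}, we assume that~$(.,.)^t$ is defined and positive semi-definite on the solutions in~$\Jvary_\spc$, and that~$\sigma^t$ is bounded with respect to it. Dividing out the null space and completing gives a real Hilbert space~$\h^\R$, on which~$\sigma^t(\phi,\psi) = (\phi, \T \psi)^t$ for a bounded operator~$\T=-\T^*$. On the complexification~$\h^\C$, with the forms extended anti-linearly in the first argument, the operator~$i\T$ is self-adjoint. We denote its positive part by
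\[ A := \tfrac{1}{2} \big( |\T| + i \T \big) \geq 0 \:, \qquad |\T| = (-\T^2)^{\frac{1}{2}} \:, \]
and set
\beq \label{omega2}
\omega_2(\u,\v) := (G\u, A\, G\v)^t \qquad \text{for } \u, \v \in \D \:.
\eeq
If~$\T$ is invertible, then~$J:=-|\T|^{-1} \T$ is the complex structure of~\cite{complex}, and~$A = i\T \chi^{\mathrm{hol}}$ with~$\chi^{\mathrm{hol}}=\frac{1}{2}(1-iJ)$. In this case, \eqref{omega2} is the two-point function~$i \sigma^t(G\u, \chi^{\mathrm{hol}} G\v)$ of~\cite{dfo}.

For~$\omega_2$ to be a function on~$\mathcal{E}(M) \times \mathcal{E}(M)$, as is presupposed in~\cite{dfo}, it must vanish if one argument lies in~$N$. This always holds under~(c). Namely, for~$\u \in N$, antisymmetry then shows that~$G\u$ is orthogonal to~$\Jvary_0$, so that~$G\u=0$ by~(a).

\begin{Prp} {\bf (quasi-free states)} \label{prpstate}
Whenever~\eqref{omega2} is well-defined on~$\mathcal{E}(M)$, in particular if~{\rm (c)} holds, it is the two-point function of a quasi-free state on~$\mathcal{A}(M)$.
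\end{Prp}
\begin{proof}
Set~$\hat{\u}:=A^{1/2}\, G\u$. Then~$(\hat{\u}, \hat{\v})^t=\omega_2(\u,\v)$, so that~$\hat{\u}$ depends only on the class~$[\u]$. On the finite particle subspace of the bosonic Fock space over~$\h^\C$, let~$a$ and~$a^*$ be the annihilation and creation operators, with~$[a(f), a^*(g)]=(f,g)^t$. The operators~$\hat{\Phi}(\u):=a(\hat{\u})+a^*(\hat{\u})$ are symmetric and $\R$-linear in~$[\u]$. Since~$|\T|$ is a symmetric operator on the real space~$\h^\R$, Theorem~\ref{thmmain}~(i) gives
\[ \big[ \hat{\Phi}(\u), \hat{\Phi}(\v) \big] = \omega_2(\u,\v) - \omega_2(\v,\u) = i \sigma^t(G\u, G\v) = i\, G(\u,\v) \:. \]
We thus have a $*$-representation of~$\mathcal{A}(M)$, and its vacuum expectation value~$\omega$ is a state. Commuting the annihilation part of the first factor to the right yields
\[ \omega\big( \Phi(\u_1) \cdots \Phi(\u_n) \big) = \sum_{k=2}^n \omega_2(\u_1, \u_k)\; \omega\Big( \prod_{l \neq 1,k} \Phi(\u_l) \Big) \:, \]
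where the factors keep their order. Wick's rule follows by induction.
\end{proof}

We close by pointing out that the proof of Theorem~\ref{thmmain} uses the Green's operators only through properties~(i)--(iii) of Proposition~\ref{prpgreen}. The hyperbolicity, shielding and completeness conditions merely serve to produce such operators, independently of the foliation. For a fixed foliation, the theorem and the construction of the states therefore apply to any other pair of linear operators with these three properties.

\end{document}
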